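# A short proof of the upper tail for regular subgraph counts in the Poisson regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a connected $\Delta$-regular graph on $q\ge3$ vertices. Basu Roy Chowdhury proved that $\mathcal G(n,n^{-2/\Delta})$ contains at least $k$ copies of $H$ with probability $\exp\big(-\Theta(\min\{k\log k,\ k^{2/q}\log n\})\big)$. We give a short, self-contained proof for the whole range of $k$. The upper bound follows from one recursion for conditional probabilities. The only tools used without proof are the inequalities of Hölder and Jensen.

## 1. Introduction

Fix a connected $\Delta$-regular graph $H$ with $q\ge 3$ vertices and $h=q\Delta/2$ edges. Let $G\sim\mathcal G(n,p)$ with $p=n^{-2/\Delta}$, so that
$$
n^2p^\Delta=1\qquad\text{and}\qquad n^qp^h=1. \tag{1}
$$
We identify a subgraph $S$ of $K_n$ with its edge set. Thus $|S|$ is its number of edges, and $V(S)$ is the set of endpoints of these edges. A *copy* is a subgraph of $K_n$ isomorphic to $H$; there are at most $n^q$ copies. Let $Q(S)$ be the number of copies contained in $S$, and put $Q=Q(G)$.

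**Theorem** (Basu Roy Chowdhury [3, Theorem 1])**.** *There are constants $c,C>0$, depending only on $H$, such that for all $n$ and all $2\le k\le Q(K_n)$,*
$$
e^{-CL}\le \mathbb P(Q\ge k)\le Ce^{-cL},\qquad\text{where } L=\min\{k\log k,\ k^{2/q}\log n\}.
$$

The condition $k\le Q(K_n)$ is implicit in [3], since the probability is zero otherwise. Rounding $k$ up changes $L$ by a bounded factor, so we assume that $k$ is an integer.

### Previous results

Bollobás [4] showed that $Q$ converges to a Poisson variable. For triangles, the tail is known with sharp constants in the exponent. Ganguly, Hiesmayr and Nam [8] located the transition and treated $k\le n^{1/10-\varepsilon}$. Chakraborty, van der Hofstad and den Hollander [5] treated $k\gg(\log n)^3$. The results of Harel, Mousset and Samotij [9] and of Basak and Basu [2] for regular graphs concern a different regime, where $\mathbb EQ\to\infty$ and $k=(1+\delta)\mathbb EQ$.

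For general regular $H$, the only proof of the theorem that I know is that of [3], which I describe following the arXiv version. Its upper bound consists of two separate arguments.

- For $k\le n^{c}$, it enumerates connected unions of copies, and combines them using the BK inequality and a dyadic decomposition.
- For superpolylogarithmic $k$, it uses the seeds and cores of [9]. It proves structural results on the degrees in a core, and then takes a union bound over cores in several stages, using a second dyadic decomposition.

Its lower bound uses Bollobás's limit theorem.

### What is new

The contribution of this note is the proof. Call a copy in $G$ *overlapping* if it shares a vertex with another copy in $G$, and *isolated* otherwise. Let $Y$ and $Z$ be the numbers of overlapping and isolated copies, so that $Q=Y+Z$. The tail of $Z$ is bounded in one line. Both arguments above are replaced by the following explicit inequality.

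**Proposition.** *Let $B=(4h+1)(4h)^{q/2}$. For every $n$ and every integer $\ell\ge1$,*
$$
\mathbb P\big(Y\ge B\ell^{q/2}\big)\le n^{-\ell/\Delta}.
$$

The idea is as follows. Suppose that we have conditioned on the presence of a graph that is too small to contain most of the required copies. Then conditioning on at most $2h$ further, well-chosen edges multiplies the probability of the event by at least $n^{1/\Delta}$. This can be done $\ell$ times, and a probability cannot exceed $1$. We never have to describe or count the graphs that cause the deviation.

Conditioning on copies one at a time comes from the moment method of Janson, Oleszkiewicz and Ruciński [10] and its refinement in [9]. Treating isolated copies separately is standard, and is also done in [3, 8]. Finner's inequality [7] was applied to upper tails by Lubetzky and Zhao [11], and is also a main tool in [3].

## 2. A counting estimate

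We write $\mathbb P_S$ and $\mathbb E_S$ for probability and expectation conditional on $S\subseteq G$. We need the following case of Finner's inequality.

**Lemma 1.** *Orient the edges of $H$ arbitrarily, and assign a function $f_{uv}:[n]^2\to[0,\infty)$ to each edge $uv$. Then*
$$
\sum_{x\in[n]^{V(H)}}\ \prod_{uv\in H}f_{uv}(x_u,x_v)\ \le\ \prod_{uv\in H}\Big(\sum_{a,b\in[n]}f_{uv}(a,b)^\Delta\Big)^{1/\Delta}.
$$

*Proof.* Sum out the variables one at a time. The variable $x_u$ occurs in exactly $\Delta$ factors. By Hölder's inequality, the sum over $x_u$ is at most the product obtained by replacing each of these factors $f$ with $(\sum_{x_u}f^\Delta)^{1/\Delta}$. Every remaining variable still occurs in exactly $\Delta$ factors. After $q$ steps we reach the right-hand side. ∎

Say that a copy $K$ is *attached* to $S$, written $K\sim S$, if $V(K)\cap V(S)\neq\varnothing$ and $K\not\subseteq S$.

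**Lemma 2.** *For every $S\subseteq K_n$,*
$$
Q(S)\le \mathbb E_SQ\le(2|S|+1)^{q/2}, \tag{2}
$$
$$
\sum_{K\sim S}p^{|K\setminus S|}\le 2h\,(2|S|+1)^{q/2}\,n^{-1/\Delta}. \tag{3}
$$

*Proof.* For $a,b\in[n]$, let $w(a,b)=1$ if $ab\in S$ and $w(a,b)=p$ otherwise. Let $g(a,b)=p\,\mathbf 1[a\in V(S)]$. By (1) and $|V(S)|\le2|S|$,
$$
\sum_{a,b}w(a,b)^\Delta\le 2|S|+1,\qquad \sum_{a,b}g(a,b)^\Delta=|V(S)|\,np^\Delta\le\frac{2|S|+1}{n}.
$$
For each copy $K$, fix an isomorphism $u\mapsto x_u$ from $H$ to $K$. Distinct copies give distinct vectors $x$, and
$$
\mathbb P_S(K\subseteq G)=p^{|K\setminus S|}=\prod_{uv\in H}w(x_u,x_v). \tag{4}
$$
Since $h/\Delta=q/2$, Lemma 1 with every function equal to $w$ gives the second inequality in (2). The first is trivial.

If $K\sim S$, then some edge of $K\setminus S$ has an endpoint in $V(S)$. Indeed, if $V(K)\subseteq V(S)$, any edge of $K\setminus S$ will do. Otherwise, since $K$ is connected, it has an edge leaving $V(S)$.

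Hence, for one of the $2h$ ordered pairs $(u,v)$ of adjacent vertices of $H$, the factor $w(x_u,x_v)$ in (4) equals $g(x_u,x_v)$. For each such pair, apply Lemma 1 with $g$ on the edge $uv$ and $w$ on the other $h-1$ edges. The copies corresponding to this pair contribute at most $(2|S|+1)^{h/\Delta}n^{-1/\Delta}$. Summing over the $2h$ pairs gives (3). ∎

The bound $Q(S)=O(|S|^{q/2})$ goes back to Alon [1]. A relative of (3), saving a power of $|S|$ rather than of $n$, is used in [3] to show that cores contain many copies.

## 3. The upper bound

*Proof of the Proposition.* Put $M=(4h\ell)^{q/2}$, so that the event in question is $A=\{Y\ge(4h+1)M\}$. For $0\le j\le\ell$, let
$$
a_j=\max\{\mathbb P_S(A):\ S\subseteq K_n,\ |S|\le 2hj\}.
$$
Since $a_0=\mathbb P(A)$ and $a_\ell\le1$, it suffices to prove that
$$
a_j\le n^{-1/\Delta}a_{j+1}\qquad(0\le j<\ell). \tag{5}
$$

Fix $S$ attaining $a_j$, and suppose that $S\subseteq G$. An overlapping copy $K$ in $G$ is contained in $S$, attached to $S$, or vertex-disjoint from $S$. We write $K\perp S$ for the last case.

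In that case, let $K'\ne K$ be a copy in $G$ that shares a vertex with $K$. Then $K'\sim S\cup K$. Indeed, $K$ is a component of $S\cup K$ and $K'$ is connected, so $K'\subseteq S\cup K$ would force $K'\subseteq K$, and hence $K'=K$. Therefore
$$
Y\le Q(S)+\sum_{K\sim S}\mathbf 1[K\subseteq G]+\sum_{K\perp S}\ \sum_{K'\sim S\cup K}\mathbf 1[K\cup K'\subseteq G]. \tag{6}
$$

For every graph $T$ with at most $2h$ edges,
$$
\mathbb P_S(A\cap\{T\subseteq G\})=p^{|T\setminus S|}\,\mathbb P_{S\cup T}(A)\le p^{|T\setminus S|}a_{j+1}.
$$
Multiplying (6) by $\mathbf 1_A$ and applying $\mathbb E_S$, we get
$$
(4h+1)M\,a_j\le Q(S)\,a_j+a_{j+1}\Big(\sum_{K\sim S}p^{|K\setminus S|}+\sum_{K\perp S}p^h\sum_{K'\sim S\cup K}p^{|K'\setminus(S\cup K)|}\Big).
$$

Now apply Lemma 2 to $S$ and to each $S\cup K$. These graphs have fewer than $2h\ell$ edges. So $Q(S)\le M$, and each sum over attached copies is at most $2hMn^{-1/\Delta}$. Also $\sum_{K\perp S}p^h\le n^qp^h=1$. Thus
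$$
(4h+1)M\,a_j\le M\,a_j+4hM\,n^{-1/\Delta}a_{j+1},
$$
which is (5). ∎

*Proof of the upper bound in the Theorem.* If $Z\ge j$, then $G$ contains $j$ pairwise vertex-disjoint copies. As in Erdős and Tetali [6], a union bound gives
$$
\mathbb P(Z\ge j)\le\frac{(n^qp^h)^j}{j!}=\frac1{j!}. \tag{7}
$$

If $k<2B$, then $L\le 2B\log(2B)$, and the bound holds once $C$ is large enough.

If $k\ge2B$, let $\ell=\lfloor(k/2B)^{2/q}\rfloor$. Then $B\ell^{q/2}\le k/2$ and $\ell\ge\frac12(k/2B)^{2/q}$. Since $k\ge 2B>4e^2$, we also have $\lceil k/2\rceil!\ge(k/2e)^{k/2}\ge k^{k/4}$. By (7) and the Proposition,
$$
\mathbb P(Q\ge k)\le\mathbb P(Z\ge k/2)+\mathbb P(Y\ge k/2)\le k^{-k/4}+n^{-\ell/\Delta}\le2e^{-cL}
$$
for some $c=c(H)>0$. ∎

## 4. The lower bound

As in [3, 8], we use either a clique or many disjoint copies. Implicit constants depend only on $H$.

**A clique.** Let $s=\min\{n,\lceil qk^{1/q}\rceil\}$. A clique on $s$ vertices contains at least $k$ copies. This holds by assumption if $s=n$, and otherwise because $\binom sq\ge(s/q)^q\ge k$. Hence
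$$
\mathbb P(Q\ge k)\ge p^{\binom s2}\ge e^{-O(k^{2/q}\log n)}. \tag{8}
$$

**Disjoint copies.** It remains to show that $\mathbb P(Q\ge k)\ge e^{-O(k\log k)}$. If $n<2qk$, this follows from (8), so assume that $n\ge2qk$.

Let $\mathcal T$ be the set of ordered $k$-tuples of pairwise vertex-disjoint copies in $K_n$. We use the same letter for a tuple and its union, which has $hk$ edges. When the copies are chosen in turn, at least $n/2$ vertices are always unused, so each step offers at least $(n/2q)^q$ choices. By (1),
$$
|\mathcal T|\,p^{hk}\ge(2q)^{-qk}.
$$

The graph $G$ contains at most $Q^k$ of these tuples, and contains none unless $Q\ge k$. In other words,
$$
\mathbf 1[Q\ge k]\ge\sum_{T\in\mathcal T:\ T\subseteq G}Q^{-k}.
$$
Taking expectations and using Jensen's inequality,
$$
\mathbb P(Q\ge k)\ge\sum_{T\in\mathcal T}p^{hk}\,\mathbb E_T\big[Q^{-k}\big]\ge\Big((2q)^q\max_{T\in\mathcal T}\mathbb E_TQ\Big)^{-k}. \tag{9}
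$$
By (2), $\mathbb E_TQ\le(2hk+1)^{q/2}$. Since $k\ge2$, the right-hand side of (9) is at least $e^{-O(k\log k)}$. This completes the proof of the Theorem. ∎

## 5. A by-product

The same estimates give the leading constant below the transition, and show which kind of copy dominates on each side of it. For triangles, stronger statements are in [8].

**Corollary.** *Let $k=k_n\to\infty$ with $k\le Q(K_n)$, put $\rho=k^{1-2/q}\log k/\log n$, and fix $\varepsilon\in(0,1)$.*

1. *If $\rho\to0$, then $\mathbb P(Q\ge k)=e^{-(1+o(1))k\log k}$ and $\mathbb P(Y\ge\varepsilon k\mid Q\ge k)\to0$.*
2. *If $\rho\to\infty$, then $\mathbb P(Z\ge\varepsilon k\mid Q\ge k)\to0$.*

*Proof.* Note that $k^{2/q}\log n=\rho^{-1}k\log k$.

Suppose that $\rho\to0$. Then $k$ is at most polylogarithmic in $n$, so (9) applies for large $n$. For $T\in\mathcal T$, split the copies into those contained in $T$, those vertex-disjoint from $T$, and those attached to $T$. By (1) and (3),
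$$
\mathbb E_TQ\le k+1+2h(2hk+1)^{q/2}n^{-1/\Delta}=k+1+o(1).
$$
So (9) gives $\mathbb P(Q\ge k)\ge e^{-k\log k-O(k)}$. The Proposition gives $\mathbb P(Y\ge\varepsilon k)\le e^{-c'\rho^{-1}k\log k}$ for some $c'=c'(H,\varepsilon)>0$ and large $n$. This is $o(\mathbb P(Q\ge k))$, which proves the conditional statement. It follows, using (7), that
$$
\mathbb P(Q\ge k)\le(1+o(1))\,\mathbb P(Z\ge(1-\varepsilon)k)\le e^{-(1-\varepsilon-o(1))k\log k}.
$$
As this holds for every $\varepsilon$, part 1 follows.

If $\rho\to\infty$, then (8) gives $\mathbb P(Q\ge k)\ge e^{-o(k\log k)}$, while (7) gives $\mathbb P(Z\ge\varepsilon k)\le e^{-(\varepsilon-o(1))k\log k}$. This proves part 2. ∎

## References

1. N. Alon, On the number of subgraphs of prescribed type of graphs with a given number of edges, *Israel J. Math.* 38 (1981).
2. A. Basak and R. Basu, Upper tail large deviations of regular subgraph counts in Erdős–Rényi graphs in the full localized regime, *Comm. Pure Appl. Math.* 76 (2023).
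3. M. Basu Roy Chowdhury, Universality in prelimiting tail behavior for regular subgraph counts in the Poisson regime, *Electron. J. Combin.* 32(3) (2025), P3.54; arXiv:2304.01162.
4. B. Bollobás, Threshold functions for small subgraphs, *Math. Proc. Cambridge Philos. Soc.* 90 (1981).
5. S. Chakraborty, R. van der Hofstad and F. den Hollander, Sparse random graphs with many triangles, arXiv:2112.06526.
6. P. Erdős and P. Tetali, Representations of integers as the sum of $k$ terms, *Random Structures Algorithms* 1 (1990).
7. H. Finner, A generalization of Hölder's inequality and some probability inequalities, *Ann. Probab.* 20 (1992).
8. S. Ganguly, E. Hiesmayr and K. Nam, Upper tail behavior of the number of triangles in random graphs with constant average degree, *Combinatorica* 44 (2024); arXiv:2202.06916.
9. M. Harel, F. Mousset and W. Samotij, Upper tails via high moments and entropic stability, *Duke Math. J.* 171 (2022); arXiv:1904.08212.
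10. S. Janson, K. Oleszkiewicz and A. Ruciński, Upper tails for subgraph counts in random graphs, *Israel J. Math.* 142 (2004).
11. E. Lubetzky and Y. Zhao, On replica symmetry of large deviations in random graphs, *Random Structures Algorithms* 47 (2015).
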